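\documentclass[aps,prd,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage[T1]{fontenc}

\begin{document}
\title{Limits on Lorentz invariance violation in short-range gravity from gravitational radiation and a patterned torsion pendulum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lorentz-violating quadratic curvature couplings add an anisotropic inverse-cube term to the Newton potential. Its 14 coefficients are constrained in the laboratory at $10^{-8}$ to $10^{-9}$ m$^2$. We show that, for the Riemann-squared couplings that act between static masses, gravitational-wave birefringence alone fixes nine combinations. This limits each Cartesian coefficient, taken singly, at the level of $10^{-12}$ m$^2$. Under the assumptions customary for gravitational \v{C}erenkov radiation, we bound the nine combinations simultaneously below $5\times10^{-58}$ m$^2$ for general dimension-six operators. Published torsion-pendulum results, with an assumed 3 $\mu$m separation error, improve the weakest of the other five limits by a factor of five. We also prove a relation conjectured by Kosteleck\'y and Mewes for higher mass dimensions.
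\end{abstract}

\maketitle

General Relativity (GR) admits no preferred direction in a freely falling frame. A quantum theory of gravity need not share this property, since its vacuum may break Lorentz symmetry \cite{ks}. The Standard-Model Extension (SME) classifies the possible low-energy effects by the mass dimension $d$ of the operators involved \cite{sme}. At $d=6$, which includes quadratic couplings of the Riemann curvature, the force between two masses gains a direction-dependent inverse-quartic term with 14 observable coefficients \cite{bkx}.

The first searches for this force were made by Long and Kosteleck\'y \cite{lk} and by Shao \emph{et al.}\ \cite{hust}. The latter reached $10^{-8}$ m$^2$ for one coefficient at a time and found that flat plates are sensitive only through their edges. A combination of four experiments then measured all 14 coefficients, with $2\sigma$ errors of $(1\text{--}33)\times10^{-9}$ m$^2$ \cite{comb}. To our knowledge this is still the best direct result, although striped pendulums are being developed \cite{stripe}. Gravitational radiation probes the ``vacuum'' coefficients \cite{km16}. Their birefringent part is limited by gravitational waves \cite{wsl,niu} (see also Ref.~\cite{lrrs}), and their nonbirefringent part by dispersion \cite{gong} and by cosmic rays \cite{kt}. The work closest to ours is that of Kosteleck\'y and Mewes \cite{km17}. They expressed nine of the 14 short-range coefficients as sums of a birefringent and a nonbirefringent vacuum coefficient, found the other five to be independent of wave propagation, and conjectured a similar relation for $d\geq8$.

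Here we prove that conjecture and obtain three new limits from published measurements. First, we eliminate the nonbirefringent term for the Riemann-squared couplings probed in the laboratory, so that birefringence data apply directly. Second, we extend the cosmic-ray limits to birefringent operators. Third, we use a patterned pendulum to constrain the least well known coefficient that radiation cannot reach. We work to first order in the violation, with Lorentz-invariant matter, signature $(-+++)$ and $\hbar=c=1$.

For masses separated by $\vec x=r\hat x$, the correction to the potential energy is \cite{bkx}
\begin{align}
V_{LV}&=-\frac{Gm_1m_2}{r^3}\,\bar k(\hat x),\label{V}\\
\bar k(\hat x)&=\tfrac32\bar k_{JKJK}-9\bar k_{JKLL}\hat x^J\hat x^K\nonumber\\
&\quad+\tfrac{15}{2}\bar k_{JKLM}\hat x^J\hat x^K\hat x^L\hat x^M,\nonumber
\end{align}
where $\bar k_{JKLM}\equiv(\bar k_{\rm eff})_{JKLM}$ is totally symmetric and constant in the Sun-centered frame \cite{sun}. We split it into traceless symmetric tensors $w$ and $q$ and a scalar,
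\begin{equation}
\bar k_{JKLM}=w_{JKLM}+\delta_{(JK}q_{LM)}+c_0\,\delta_{(JK}\delta_{LM)}.\label{split}
\end{equation}
The scalar drops out of Eq.~(\ref{V}), leaving
\begin{equation}
\bar k(\hat x)=\tfrac{15}{2}w(\hat x)-3q(\hat x)\equiv\sum_{j=2,4}\sum_m k^N_{jm}Y_{jm}(\hat x).\label{sph}
\end{equation}
Here $w(\hat x)$ and $q(\hat x)$ are full contractions with $\hat x$. The nine Newton coefficients $k^N_{4m}$ are equivalent to $w$, and the five $k^N_{2m}$ to $q$.

We begin by connecting the static potential to wave propagation for any even $d=\ell+2\geq6$. In harmonic gauge the quadratic action is
\begin{align}
S=\frac{1}{64\pi G}\int\!\frac{d^4p}{(2\pi)^4}\Bigl[&-p^2\bigl(h^*_{\mu\nu}h^{\mu\nu}-\tfrac12|h^\mu{}_\mu|^2\bigr)\nonumber\\
&+K_p(h^*,h)\Bigr],\label{S}
\end{align}
and matter couples through $\frac12h_{\mu\nu}T^{\mu\nu}$. The perturbation $K_p$ is a symmetric bilinear form and a homogeneous polynomial of degree $\ell$ in $p$. It is gauge invariant \cite{km16}: for every vector $v$,
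\begin{equation}
K_p(pv+vp,\,h)=0,\label{gauge}
\end{equation}
where juxtaposition denotes the tensor product.

The first-order change in the energy of static masses follows by evaluating $K_p$ on the GR field $h=2Ue_N$, where $U$ is the Newton potential and $e_N={\rm diag}(1,1,1,1)$. The kernel $4\pi/|\vec p|^2$ thereby gains a term $4\pi\nu(\vec p)/|\vec p|^4$, with
\begin{equation}
\nu(\vec p)=\tfrac12K_{(0,\vec p)}(e_N,e_N)=|\vec p|^{\ell}\sum_{jm}\nu_{jm}Y_{jm}(\hat p).
\end{equation}
The Fourier transform of $4\pi/|\vec p|^4$ is $-r/2$. A harmonic polynomial $H$ of degree $\ell$ obeys $H(\nabla)r=H(\vec x)(r^{-1}d/dr)^\ell r$. The $j=\ell$ part of the potential is therefore $-Gm_1m_2\sum_mk^N_{\ell m}Y_{\ell m}/r^{\ell-1}$, where
\begin{equation}
k^N_{\ell m}=\tfrac12(-1)^{\ell/2}(2\ell-3)!!\;\nu_{\ell m}.\label{ft}
\end{equation}

For a wave along $\hat n(\theta,\phi)$, take the polarizations $e_+=\hat\theta\hat\theta-\hat\phi\hat\phi$ and $e_\times=\hat\theta\hat\phi+\hat\phi\hat\theta$. By Eq.~(\ref{S}), the two refractive indices are $1+\lambda\omega^{\ell-2}$, where $\lambda$ is an eigenvalue of the real symmetric matrix
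\begin{equation}
\sigma_{AB}(\hat n)=\tfrac14K_{(1,\hat n)}(e_A,e_B).
\end{equation}
These eigenvalues are $\sigma_0\pm|\sigma_4|$. The vacuum coefficients \cite{km16} are defined by
\begin{align}
\sigma_0&\equiv\tfrac12(\sigma_{++}+\sigma_{\times\times})=\sum_{jm}(-1)^jY_{jm}k_{(I)jm},\nonumber\\
\sigma_{\pm4}&\equiv\tfrac12(\sigma_{++}-\sigma_{\times\times})\pm i\sigma_{+\times}\label{vac}\\
&=-\sum_{jm}(-1)^j\,{}_{\pm4}Y_{jm}\bigl(k_{(E)jm}\pm ik_{(B)jm}\bigr),\nonumber
\end{align}
with $j\leq\ell$. The overall signs of $k_{(E)}$ and $k_{(B)}$ are conventions and affect no limit. We choose that of $k_{(E)}$ to match Ref.~\cite{km17}.

Now let the wave travel in the equatorial plane, and let $\mathsf t,\mathsf x,\mathsf y,\mathsf z$ be the coordinate unit vectors. Then $p=(1,\cos\phi,\sin\phi,0)$ and $e_+=\mathsf{zz}-aa$, with $a=(0,-\sin\phi,\cos\phi,0)$. The function $\sigma_{++}$ is a Laurent polynomial in $\zeta=e^{i\phi}$. Equation (\ref{gauge}) is a polynomial identity, so it also holds for complex $\zeta$. Without changing $\sigma_{++}$ we may thus replace $a$ by
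\begin{equation}
a-ip=(-i,\,-i/\zeta,\,1/\zeta,\,0).
\end{equation}
As $\zeta\to\infty$, the polarization then tends to $\mathsf{zz}+\mathsf{tt}$, while $p/\zeta$ tends to the static momentum $P=(\mathsf x-i\mathsf y)/2$. Moreover,
\begin{equation}
e_N-(\mathsf{zz}+\mathsf{tt})=\mathsf{xx}+\mathsf{yy}=2(PP^*+P^*P)
\end{equation}
is pure gauge at momentum $P$. It follows that
\begin{align}
\lim_{\zeta\to\infty}\zeta^{-\ell}\sigma_{++}&=\tfrac14K_P(e_N,e_N)\nonumber\\
&=\tfrac12\lim_{\zeta\to\infty}\zeta^{-\ell}\nu(\cos\phi,\sin\phi,0).\label{top}
\end{align}
Around any great circle, the highest harmonic of $\nu$ is twice that of $\sigma_{++}$.

Only $j=m=\ell$ contributes to this harmonic. On the equator the explicit spin-weighted harmonics give
\begin{equation}
{}_{\pm4}Y_{\ell\ell}=\gamma_\ell Y_{\ell\ell},\qquad
\gamma_\ell=\frac{\ell!}{\sqrt{(\ell+4)!\,(\ell-4)!}} .
\end{equation}
Hence $k_{(B)}$ cancels, and Eq.~(\ref{top}) reads $\nu_{\ell\ell}=2(k_{(I)\ell\ell}-\gamma_\ell k_{(E)\ell\ell})$. This holds for every orientation of the axes. Since the spin-$\ell$ representation is irreducible, it holds for every $m$. With Eq.~(\ref{ft}) we obtain
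\begin{equation}
k^N_{\ell m}=(-1)^{\ell/2}(2\ell-3)!!\,\bigl(k_{(I)\ell m}-\gamma_\ell\,k_{(E)\ell m}\bigr).\label{all}
\end{equation}
This proves the conjecture in Eq.~(39) of Ref.~\cite{km17} and supplies its constants. For example, $k^N_{6m}=-945(k_{(I)6m}-k_{(E)6m}/\sqrt{14})$ at $d=8$. At $d=6$, to which we now specialize, it reproduces their result
\begin{equation}
k^N_{4m}=15\bigl(k_{(I)4m}-k_{(E)4m}/\sqrt{70}\bigr).\label{six}
\end{equation}

Equation (\ref{six}) does not by itself turn a birefringence limit into a short-range limit, because $k_{(I)4m}$ enters with the larger weight. Consider, however, the Riemann-squared couplings that short-range experiments probe. A static field has $R_{0jkl}=0$, so only products of $R_{0j0k}$ and $R_{jklm}$ contribute to Eq.~(\ref{V}). We call these couplings \emph{electric}. They include all 72 Riemann-squared coefficients constrained in Ref.~\cite{comb}. Let all electric couplings be present at once, and set the other operators to zero.

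On a vacuum wave,
\begin{equation}
R_{0j0k}=\tfrac12\omega^2h_{jk},\qquad R_{jklm}=-\epsilon_{jkp}\epsilon_{lmq}R_{0p0q}.
\end{equation}
Thus $K_{(1,\hat n)}(e,e)$ is a quadratic form in $e_{jk}$ whose coefficients do not depend on $\hat n$. On the equator $e_\times=-(\mathsf za+a\mathsf z)$ contains only the first harmonic of $\phi$, so $\sigma_{\times\times}$ has no fourth harmonic. By Eq.~(\ref{vac}) and the same rotation argument, $k_{(I)4m}=-k_{(E)4m}/\sqrt{70}$. For electric couplings, therefore,
\begin{equation}
k^N_{4m}=-\sqrt{90/7}\;k_{(E)4m}.\label{el}
\end{equation}

Wang, Shao and Liu \cite{wsl} limited the delay between the two polarizations in 50 gravitational-wave events, fitting all 18 birefringent components together. In units of $10^{-12}$ m$^2$, the larger endpoint modulus of their 68\% interval is 1.73 for $k_{(E)40}$. For the real and imaginary parts of $k_{(E)4m}$ with $m=1,2,3,4$, it is $(1.90,2.16)$, $(2.15,1.78)$, $(2.24,2.19)$ and $(2.12,2.10)$. With all nine components free, Eq.~(\ref{el}) gives
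\begin{equation}
|{\rm Re}\,k^N_{4m}|,\ |{\rm Im}\,k^N_{4m}|<8.1\times10^{-12}\ {\rm m}^2\quad(68\%).\label{lim1}
\end{equation}
The $2\sigma$ laboratory errors on the same quantities are $(1\text{--}25)\times10^{-8}$ m$^2$ \cite{km17}, so the gain is about three to four orders of magnitude. Reference \cite{wsl} uses a timing criterion. The waveform fits of Ref.~\cite{niu} give limits of roughly $10^{-10}$ m$^2$ on $k_{(E)4m}$, and with those the gain still exceeds an order of magnitude.

To compare with Ref.~\cite{hust}, take one Cartesian component $\bar k_{JKLM}$ to be nonzero. From Eqs.~(\ref{split}) and (\ref{sph}),
\begin{equation}
k^N_{4m}=\tfrac{15}{2}\int d\Omega\;Y^*_{4m}\,\bar k_{JKLM}\hat n^J\hat n^K\hat n^L\hat n^M .
\end{equation}
Each of the 15 components gives some real or imaginary part of $k^N_{4m}$ a modulus $F|\bar k_{JKLM}|$ with $F>1$. Table \ref{t1} lists these factors and the resulting limits.

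\begin{table}[t]
\caption{\label{t1}Coefficients taken one at a time. The last column is the 68\% limit on the modulus, for electric couplings. The preceding column is the $2\sigma$ error of Ref.~\cite{hust}.}
\begin{tabular}{|c|c|c|c|c|}
\hline
$JKLM$ & Part, $m$ & $F$ & Ref.~\cite{hust} & This work\\
 & & & ($10^{-8}$ m$^2$) & ($10^{-12}$ m$^2$)\\
\hline
$XXXX$, $YYYY$ & Re, 4 & 1.06 & 2.8 & 7.2\\
$XXXY$, $XYYY$ & Im, 4 & 4.24 & 1.3 & 1.8\\
$XXYY$ & Re, 4 & 6.36 & 1.7 & 1.2\\
$XXXZ$ & Re, 3 & 3.00 & 0.5 & 2.7\\
$YYYZ$ & Im, 3 & 3.00 & 0.5 & 2.6\\
$XYYZ$ & Re, 3 & 8.99 & 0.5 & 0.9\\
$XXYZ$ & Im, 3 & 8.99 & 0.5 & 0.9\\
$XXZZ$, $YYZZ$ & Re, 2 & 4.80 & 1.0 & 1.6\\
$XYZZ$ & Im, 2 & 9.61 & 0.5 & 0.7\\
$XZZZ$ & Re, 1 & 4.53 & 1.4 & 1.5\\
$YZZZ$ & Im, 1 & 4.53 & 1.3 & 1.7\\
$ZZZZ$ & Re, 0 & 2.03 & 7.7 & 3.1\\
\hline
\end{tabular}
\end{table}

Operators outside the electric class can be free of birefringence and escape Eq.~(\ref{lim1}). We next allow every gauge-invariant $d=6$ operator and use the survival of cosmic rays against gravitational \v{C}erenkov radiation \cite{mn,kt}. As in electrodynamics \cite{alt}, one slow polarization is enough to cause energy loss.

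Suppose $\lambda=\sigma_0+|\sigma_4|$ is positive along the path of an ultrarelativistic particle of energy $E$. A slow graviton of energy $\omega$ is emitted at the angle $\vartheta$ given by $\vartheta^2=2\lambda\omega^2(1-\omega/E)$. The cone is very narrow, so the linear polarization $e$ of the slow mode is constant around it. For a scalar particle of momentum $\vec Q$ the amplitude is $\mathcal M=\sqrt{16\pi G}\,e_{jk}Q^jQ^k=\sqrt{16\pi G}\,E^2\vartheta^2\cos2\psi$, where $\psi$ is the azimuth on the cone. Averaging over $\psi$ gives half the rate for two degenerate modes,
\begin{equation}
\frac{dE}{dt}=-\frac{1}{16\pi E^2}\int_0^E\!\omega\,d\omega\,\langle|\mathcal M|^2\rangle=-\frac{G\lambda^2E^8}{84}.
\end{equation}
The factor one half also holds for an unpolarized fermion, whose rate is larger [Eqs.~(29) and (42) of Ref.~\cite{kt}]. Arrival with energy $E_i$ along $\hat n_i$ after a distance $L$ therefore requires
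\begin{equation}
\sigma_0(\hat n_i)+|\sigma_4(\hat n_i)|\leq\sqrt{\frac{12}{GE_i^7L}}<4.2\,b_i,\label{cr}
\end{equation}
where $b_i\equiv[9/(13GE_i^7L)]^{1/2}$.

Kosteleck\'y and Tasson \cite{kt} analyzed 299 events above 60 EeV. They took $L=10$ Mpc and a parton energy $E_i$ equal to $1/560$ of the observed energy. The anisotropic limits in their Table 3, obtained by linear programming, amount to the following statement. If a real function $f$ on the sphere contains only $1\leq j\leq4$ and satisfies $f(\hat n_i)<b_i$ for all events, then no ${\rm Re}\,f_{jm}$ or ${\rm Im}\,f_{jm}$ exceeds $1\times10^{-29}$ GeV$^{-2}$ in modulus. The norm $\|f\|^2=\int|f|^2d\Omega$ is a sum of 44 such squares, counting both signs of $m$. Since the constraints scale linearly,
\begin{equation}
f(\hat n_i)<4.2\,b_i\ \Longrightarrow\ \|f\|<\beta\equiv1.1\times10^{-59}\ {\rm m}^2.\label{lp}
\end{equation}
A superluminal isotropic term would suppress all emission, so two-sided limits require $k_{(I)00}$ to be restricted. It is normally set to zero. We need only $k_{(I)00}\geq0$.

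The function $|\sigma_4|$ is generally not a polynomial, so Eq.~(\ref{lp}) cannot be applied to it directly. To get around this, introduce the spinor $\xi=(e^{-i\phi/2}\cos\frac\theta2,\,e^{i\phi/2}\sin\frac\theta2)$. The harmonics ${}_{\pm4}Y_{4m}$ are monomials of degree eight in $\xi$ or $\xi^*$, so one of $\sigma_{\pm4}$ is a binary form of degree eight in $\xi$. As in the Majorana representation of a spin state \cite{maj}, this form splits into linear factors. Group them into two quartics $\Phi_1$ and $\Phi_2$, and define
\begin{equation}
g(\hat n)=\Phi_1(\xi)\,\Phi_2(\xi)^* .
\end{equation}
Every product $\xi_A\xi_B^*$ is an affine function of $\hat n$. Hence $g$ is a complex \emph{scalar} function with $j\leq4$. It has at least one zero, and $|g|=|\sigma_4|$ everywhere.

Let a tilde denote subtraction of the sky average. Let $u$ be $\pm{\rm Re}\,g$ or $\pm{\rm Im}\,g$, with the sign chosen to make its average nonnegative. Both $\tilde\sigma_0$ and $\tilde\sigma_0+\tilde u$ are then at most $\sigma_0+|\sigma_4|$ in every direction. By Eqs.~(\ref{cr}) and (\ref{lp}) both have norm below $\beta$, so
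\begin{equation}
\|\tilde\sigma_0\|<\beta,\qquad\|\tilde u\|<2\beta,\qquad\|\tilde g\|<2\sqrt2\,\beta .
\end{equation}
The addition theorem and the Cauchy-Schwarz inequality give $4\pi|\tilde g|^2\leq24\|\tilde g\|^2$ at every point. At a zero of $g$, $|\tilde g|$ equals the modulus of the average $\langle g\rangle$. Therefore $\|g\|^2=\|\tilde g\|^2+4\pi|\langle g\rangle|^2\leq25\|\tilde g\|^2<200\beta^2$. Since $\|\sigma_4\|=\|g\|$,
\begin{equation}
\Bigl[\sum_m\bigl(|k_{(E)4m}|^2+|k_{(B)4m}|^2\bigr)\Bigr]^{1/2}<1.6\times10^{-58}\ {\rm m}^2 .
\end{equation}
The triangle inequality applied to Eq.~(\ref{six}) now yields
\begin{align}
\Bigl[\sum_m|k^N_{4m}|^2\Bigr]^{1/2}&<15\bigl(1+\sqrt{20/7}\bigr)\beta\nonumber\\
&<5\times10^{-58}\ {\rm m}^2 .\label{lim2}
\end{align}
Because $F>1$, the same number bounds each coefficient of Table \ref{t1} taken singly. For comparison, inserting the published limits of Refs.~\cite{kt,wsl} directly into Eq.~(\ref{six}) needs the same \v{C}erenkov assumptions and gives only $4\times10^{-12}$ m$^2$.

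Like the limits of Ref.~\cite{kt}, Eq.~(\ref{lim2}) presupposes that the $d=6$ dispersion relation holds up to the parton energies, $10^8$ to $10^9$ GeV. This is self-consistent at the limit, where the refractive indices differ from unity by less than $10^{-8}$. A coefficient of laboratory size would not be a small perturbation at those energies, so Eq.~(\ref{lim2}) does not cover theories whose derivative expansion fails at a low scale. Equation (\ref{lim1}) does cover such theories, since it involves wavelengths of hundreds of kilometers or more.

Under either limit $w$ is negligible in the laboratory, and only $q$ remains. Equation (\ref{sph}) then becomes $V_{LV}=-q_{jk}\partial_j\partial_kV_N$, where $V_N$ is the Newtonian energy. The same relation holds for rigid bodies, with derivatives taken with respect to their relative displacement. Consider two coaxial bodies that share at least threefold symmetry about the vertical $z$ axis and are separated by a gap $s$. The Hessian of $V_N$ is then axisymmetric and traceless at every relative angle, so the torque correction is
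\begin{equation}
\tau_{LV}(s)=-\tfrac32\,q_{zz}\,\tau_N''(s).\label{tau}
\end{equation}
The Newtonian force between wide plates hardly depends on the gap, which accounts for the edge suppression of Ref.~\cite{hust} in this sector. Periodic patterns avoid that suppression \cite{stripe}.

A suitable measurement already exists. Lee \emph{et al.}\ \cite{lee} measured the torque between two platinum foils with overall sixfold symmetry. Each carries a 120-fold wedge pattern within a radius $R=26$ mm. We need no further details of the radial profile $\rho(r)\geq0$ common to the two patterns. For two thin layers a distance $z$ apart, the 120th harmonic of the torque is proportional to
\begin{align}
W(z)&=\int_0^\infty\!dp\,e^{-pz}\Bigl[\int_0^R\rho(r)J_{120}(pr)\,r\,dr\Bigr]^2\label{W}\\
&=\frac1\pi\iint\rho(r)\rho(r')\sqrt{rr'}\,Q_{119.5}(\cosh\eta)\,dr\,dr',\nonumber
\end{align}
where $Q_{119.5}$ is a Legendre function and $\cosh\eta=(r^2+r'^2+z^2)/2rr'$. The first form shows that $W$ is log-convex, so $-W'/W$ decreases with $z$. In the second, $Q_{119.5}(\cosh\eta)$ equals $e^{-120.5\eta}$ times a series in $e^{-2\eta}$ with positive coefficients. Its logarithm thus falls with $z$ at a rate of at least $120.5\,\partial_z\eta$, where
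\begin{equation}
\partial_z\eta=\frac{2z}{\sqrt{(r^2-r'^2)^2+2z^2(r^2+r'^2)+z^4}} .
\end{equation}
The radicand is convex in $(r^2,r'^2)$, so it is largest at a corner of $[0,R^2]^2$. At $z=R/\sqrt2$ its maximum is $9R^4/4$. For all $z\leq R/\sqrt2$ we therefore have
\begin{equation}
-\frac{W'}{W}\geq\kappa_0\equiv120.5\,\frac{2\sqrt2}{3R}=4.37\ {\rm mm}^{-1}.
\end{equation}
Integration through the foils preserves this inequality and log-convexity. Hence $\kappa\equiv-\tau_N'/\tau_N\geq\kappa_0$, and Eq.~(\ref{tau}) gives $|\tau_{LV}/\tau_N|\geq\frac32|q_{zz}|\kappa^2$.

The Newtonian fit of Ref.~\cite{lee}, with nuisance parameters tied to auxiliary measurements, has $\chi^2=275.0$ for 285 degrees of freedom. The torque scale was calibrated to 0.5\%. At $s=72$ $\mu$m a magnetic contribution of about 1\% of the torque was measured as $(0.0165\pm0.0054)$ fN\,m. The torque there is thus known to about 0.3\%, and we allow 0.5\%. The main text of Ref.~\cite{lee} reports micrometer positioning and faces flat to $\pm2.3$ and $\pm1.5$ $\mu$m, but quotes no total error for $s$. We \emph{assume} a standard error $\delta s=3$ $\mu$m, including roughness. Centering errors enter only at second order.

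In the presence of a signal, and to linear order in the nuisance parameters, the Newtonian $\chi^2$ has a noncentral distribution with some parameter $\Lambda$. Discarding data can only lower $\Lambda$. Keeping just the torque at 72 $\mu$m gives
\begin{equation}
\Lambda\geq\frac{(\tfrac32q_{zz}\kappa^2)^2}{2(0.005)^2+\kappa^2\delta s^2},
\end{equation}
and the right side is smallest at $\kappa=\kappa_0$. The distribution is nearly normal, with mean $285+\Lambda$ and variance $570+4\Lambda$. The observed value then requires $\Lambda<34$ at 95\% confidence, or $|q_{zz}|<3.0\times10^{-9}$ m$^2$. At the colatitude of Seattle, the sidereal average of $q_{zz}$ is $P_2(\cos42.3^\circ)\,q_{ZZ}=0.32\,q_{ZZ}$. Using $k^N_{20}=-3\sqrt{4\pi/5}\,q_{ZZ}$, we find
\begin{equation}
|q_{ZZ}|<9.5\times10^{-9}\ {\rm m}^2,\quad|k^N_{20}|<4.5\times10^{-8}\ {\rm m}^2 .\label{lim3}
\end{equation}
The previous value is $k^N_{20}=(3\pm23)\times10^{-8}$ m$^2$ \cite{km17}. Even $\delta s=10$ $\mu$m would give the improved limit $1.4\times10^{-7}$ m$^2$. If $k^N_{20}$ acts alone, the signal is constant in time. If the other $k^N_{2m}$ are present, Eq.~(\ref{lim3}) also assumes that the data sample the sidereal day evenly.

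The remaining four components follow from Table II of Ref.~\cite{comb}. With $w=0$, Eq.~(\ref{split}) gives, in units of $10^{-9}$ m$^2$ and at $2\sigma$,
\begin{align}
q_{XY}&=6\bar k_{XYZZ}=-6\pm6,\nonumber\\
q_{XZ}&=2\bar k_{XXXZ}=-4.0\pm5.2,\nonumber\\
q_{YZ}&=2\bar k_{YYYZ}=0.6\pm5.2,\\
q_{XX}-q_{YY}&=6(\bar k_{XXZZ}-\bar k_{YYZZ})=-0.6\pm12.\nonumber
\end{align}
The first three lines each use a single entry and need no correlations. The last error is inferred from symmetry. A rotation by $45^\circ$ about $Z$ maps $\bar k_{XXZZ}-\bar k_{YYZZ}$ to $2\bar k_{XYZZ}$ and only shifts the sidereal phase, and the two dominant experiments in Ref.~\cite{comb} have equal errors in both quadratures. Table \ref{t2} gives the resulting simultaneous values, with $c_0=0$ and errors added linearly where two inputs enter. Twelve of the 14 errors shrink, by factors between 1.4 and 9.5. Four components of $q$ still rest on the data of Ref.~\cite{comb}, which is why these gains are much smaller than those in Table \ref{t1}.

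\begin{table}[t]
\caption{\label{t2}Simultaneous values of $\bar k_{JKLM}$ ($2\sigma$, in units of $10^{-9}$ m$^2$). The last column uses Eq.~(\ref{lim3}) together with either Eq.~(\ref{lim1}) or Eq.~(\ref{lim2}).}
\begin{tabular}{|c|c|c|}
\hline
$JKLM$ & Ref.~\cite{comb} & This work\\
\hline
$XXXX$ & $6.4\pm32.9$ & $-0.3\pm10.8$\\
$YYYY$ & $7.0\pm32.9$ & $0.3\pm10.8$\\
$XXYY$ & $-0.9\pm10.9$ & $0.0\pm1.6$\\
$XXZZ$ & $-2.6\pm17.1$ & $-0.1\pm1.8$\\
$YYZZ$ & $-2.5\pm17.1$ & $0.1\pm1.8$\\
$XXXY$ & $0.0\pm8.1$ & $-3.0\pm3.0$\\
$XYYY$ & $3.9\pm8.1$ & $-3.0\pm3.0$\\
$XYZZ$ & $-1.0\pm1.0$ & $-1.0\pm1.0$\\
$XXXZ$ & $-2.0\pm2.6$ & $-2.0\pm2.6$\\
$XZZZ$ & $-8.1\pm10.3$ & $-2.0\pm2.6$\\
$XYYZ$ & $-0.6\pm1.2$ & $-0.7\pm0.9$\\
$YYYZ$ & $0.3\pm2.6$ & $0.3\pm2.6$\\
$YZZZ$ & $3.6\pm10.2$ & $0.3\pm2.6$\\
$XXYZ$ & $1.1\pm1.2$ & $0.1\pm0.9$\\
\hline
\end{tabular}
\end{table}

In conclusion, gauge invariance ties the highest multipole of the static potential to the speed of gravitational waves at every even mass dimension $d\geq6$. For the Riemann-squared couplings probed by short-range tests, this lowers the single-coefficient limits to the level of $10^{-12}$ m$^2$. Under the usual \v{C}erenkov assumptions, nine of the 14 observable combinations lie below $5\times10^{-58}$ m$^2$, with or without birefringence. The other five remain a target for laboratory experiments, and a sidereal analysis of wedge-pendulum data through Eq.~(\ref{tau}) would be sensitive to all of them.

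\end{document}
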